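# Criteria for almost periodic factorization of matrix functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** An invertible almost periodic matrix function $G$ of Wiener class admits an almost periodic factorization, canonical or not, if and only if all Toeplitz operators with symbols $e^{-i\lambda x}G$ have closed range. For two-frequency polynomial matrices with monomial determinant, we reduce this condition by finite linear algebra to the non-vanishing of finitely many Lyapunov exponents. As applications, we solve the trinomial problem of Karlovich and Spitkovsky for intervals of every length, and we prove that factorable matrices are dense for every frequency group of rank two.

## 1. Background and results

Put $e_\lambda(x)=e^{i\lambda x}$. Let $W=APW$ be the algebra of series $f=\sum_{\gamma\in\mathbb R}\hat f(\gamma)e_\gamma$ with $\|f\|=\sum|\hat f(\gamma)|<\infty$. The *spectrum* $\operatorname{sp}f$ is the support of $\hat f$. The subalgebras $W^+$, $W^-$ and $W_\Gamma$ consist of the functions with spectrum in $[0,\infty)$, in $(-\infty,0]$ and in a subgroup $\Gamma\subset\mathbb R$, respectively.

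A matrix $G\in GL_n(W)$ is *factorable* if
$$G=G_-\operatorname{diag}(e_{\kappa_1},\dots,e_{\kappa_n})\,G_+ \tag{1}$$
with $G_\pm\in GL_n(W^\pm)$. The *partial indices* $\kappa_j$ are unique up to order. The factorization is *canonical* if they all vanish.

Karlovich and Spitkovsky discovered that (1) need not exist [KS, BKS]. Câmara, Rodman and Spitkovsky [CRS, §7] record that necessary and sufficient conditions, "canonical or not", are unknown even for the matrices
$$\begin{pmatrix}e_{-\tau}&0\\ f&e_\tau\end{pmatrix},\qquad \tau>0, \tag{2}$$
which govern convolution equations on an interval of length $\tau$. The best previous results known to me are these.

* A *canonical* factorization exists if and only if the Toeplitz operator $T_G$ is invertible [BKS, §9.4].
* For $n=2$, factorability is equivalent to the existence of a Riemann–Hilbert solution satisfying corona conditions [CDKS, §3]. For general $n$, [CRS] gives sufficient conditions of this type.
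* For trinomial $f$, there is an explicit criterion when the diameter of $\operatorname{sp}f$ equals $\tau$, and there are results for other special configurations of frequencies [KS, BKS, QRS, CDS].
* For $n\ge2$, factorable matrices are dense in $GL_n(W_\Gamma)$ if $\Gamma$ has rank one, and are not dense if it has rank at least three. Brudnyi, Rodman and Spitkovsky [BRS, §2] proved this and left rank two open.

### The general criterion

**Theorem A.** *For $G\in GL_n(W_\Gamma)$ the following are equivalent.*

(a) *$T_{e_{-\lambda}G}$ has closed range on $(H^2_+)^n$ for every real $\lambda$.*

(b) *There is a representation (1) with $G_\pm\in GL_n(H^\infty_\pm)$.*

(c) *There is a representation (1) with $G_\pm\in GL_n(W^\pm\cap W_\Gamma)$ and all $\kappa_j\in\Gamma$.*

In particular, $AP$ and $APW$ factorability coincide for Wiener matrices. Also, $G_1\oplus G_2$ is factorable only if both summands are.

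### Two frequencies

Fix an irrational $\alpha$ and let $\mathbb T=\mathbb R/\mathbb Z$. A *step function* on $\mathbb T$ is constant on each arc of a finite partition into arcs $[a,b)$.

A step function $M:\mathbb T\to GL_k(\mathbb C)$ defines a cocycle over the rotation by $\alpha$. We write $M_m(\theta)$, $m\in\mathbb Z$, for its iterates, so that $M_m(\theta)=M(\theta+(m-1)\alpha)\cdots M(\theta)$ for $m>0$. Lyapunov exponents are taken with respect to Lebesgue measure. Call $M$ *hyperbolic* if
$$(\Delta_My)(\theta)=y(\theta+\alpha)-M(\theta)y(\theta)$$
is invertible on $\ell^2(\mathbb T)^k$, where $\mathbb T$ carries counting measure. This is the operator form of uniform hyperbolicity. We allow $k=0$, and then $M$ is hyperbolic.

Consider the matrices
$$G=\Lambda_1G_0\Lambda_2. \tag{3}$$
Here $\Lambda_1,\Lambda_2$ are diagonal with entries of the form $e_b$, $b\in\mathbb R$, and $G_0^{\pm1}$ are polynomials with spectrum in $\mathbb Z+\alpha\mathbb Z$. This class contains (2) for every $\tau$ and every polynomial $f$ with spectrum in a coset of $\mathbb Z+\alpha\mathbb Z$.

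Let $\Gamma$ be generated by $1$, $\alpha$ and the exponents in $\Lambda_1,\Lambda_2$. For $s\in\mathbb C$, obtain $G^s$ from $G$ by multiplying each coefficient $\hat G_0(j+l\alpha)$ by $e^{sl}$. The value $s=0$ gives $G$ itself.

Call $\Gamma$ *separated* if for each finite $B\subset\Gamma$ there are $c>0$ and infinitely many $m$ such that distinct points of $\{b+j\alpha:b\in B,\ |j|\le2m\}\subset\mathbb T$ are at least $c/m$ apart. This is a form of Boshernitzan's condition. For every irrational $\alpha$, the group $\mathbb Z+\alpha\mathbb Z$ is separated, and so is $\mathbb Z+\alpha\mathbb Z+d_1\mathbb Z+\dots+d_r\mathbb Z$ for almost every $d\in\mathbb R^r$ (Lemma 7).

**Theorem B.** *For $G$ as in (3) there are $\kappa_1,\dots,\kappa_n\in\Gamma$ and a step cocycle $M$ such that, for every $s\in\mathbb C$:*

(i) *$G^s$ is factorable if and only if $e^sM$ is hyperbolic. Its partial indices are then $\kappa_1,\dots,\kappa_n$.*

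(ii) *If $\Gamma$ is separated, $G^s$ is factorable if and only if $-\operatorname{Re}s$ is not a Lyapunov exponent of $M$.*

*The $\kappa_j$ and $M$ are obtained by finitely many linear-algebra operations on the coefficients and comparisons of frequencies.*

### Trinomials

After a dilation, every trinomial with incommensurable frequency gaps has the form
$$f=e_a\,(c_{-1}e_{-\alpha}+c_0+c_1e_{1-\alpha}),\qquad 0<\alpha<1,\quad c_j\ne0,$$
with $\alpha$ irrational. Put
$$\rho=\frac{|c_0|}{|c_{-1}|^{1-\alpha}|c_1|^{\alpha}}.$$
Let $Z_p(m)$ count the families of $p$ non-colliding $m$-step walks that start at integers, take steps $\alpha$ or $\alpha-1$, and stay in $[0,\tau)$.

**Theorem C.** (i) *There is a compact set $\Sigma\subset(0,\infty)$, depending only on $\alpha,a,\tau$, such that (2) is factorable if and only if $\rho\notin\Sigma$. For each $\alpha$, the set $\Sigma$ is finite for almost every $(a,\tau)$.*

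(ii) *In the classical case $a=0$, for every $\tau>0$, the set $\Sigma$ has exactly $\lfloor\tau\rfloor$ elements $\rho_1>\dots>\rho_{\lfloor\tau\rfloor}$. They are given by*
$$\rho_1\cdots\rho_p=\lim_{m\to\infty}Z_p(m)^{1/m}.$$
*For all other $\rho$ the factorization is canonical.*

For $\tau=1$, part (ii) is the Karlovich–Spitkovsky condition $\rho\ne1$.

### Density

**Theorem D.** *If $\Gamma\subset\mathbb R$ has rank two, factorable matrices are dense in $GL_n(W_\Gamma)$. Hence, by [BRS], for $n\ge2$ density holds if and only if $\Gamma$ has rank at most two.*

**Scope.** For three or more independent frequencies the general criterion remains operator-theoretic. The exponents in Theorems B and C are limits, and no closed form is claimed. The question in [BRS] also covers non-archimedean orders, which are not considered here.

## 2. Proof of Theorem A

Clearly (c) implies (b). If (b) holds with middle factor $\Lambda$, then $T_{e_{-\lambda}G}=T_{G_-}T_{e_{-\lambda}\Lambda}T_{G_+}$. The outer operators are invertible and the middle one is a partial isometry, so (a) holds. It remains to prove that (a) implies (c).

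### 2.1. Discrete operators

Put
$$(Cu)(t)=\sum_\gamma\hat G(\gamma)u(t-\gamma),\qquad A_\lambda=A_\lambda(G)=1_{[\lambda,\infty)}\,C\,1_{[0,\infty)}.$$
On $L^2(\mathbb R)^n$, up to the Fourier transform and a shift, $A_\lambda$ is $T_{e_{-\lambda}G}$ extended by zero. From now on $A_\lambda$ acts on $\ell^2(\mathbb R)^n$, with counting measure.

Let $\mathcal A$ be the Banach $*$-algebra of operators $(Bu)(t)=\sum_\gamma b_\gamma(t)u(t-\gamma)$ on $\ell^2(\mathbb R)^n$ with $\sum_\gamma\sup_t\|b_\gamma(t)\|<\infty$. Its elements and their transposes preserve $\ell^1$.

**Lemma 1.** *If $T_{e_{-\lambda}G}$ has closed range, so does $A_\lambda$.*

*Proof.* An operator $A$ has closed range exactly when $B=(A^*A)^2-cA^*A\ge0$ for some $c>0$. For $A=A_\lambda$, the operator $B$ is given on $L^2$ and on $\ell^2$ by the same series, with right-continuous coefficients $b_\gamma$.

For finitely supported $u$, put $u_\varepsilon=\varepsilon^{-1/2}\sum_tu(t)1_{[t,t+\varepsilon)}$. Dominated convergence in $\gamma$ gives $\langle Bu_\varepsilon,u_\varepsilon\rangle_{L^2}\to\langle Bu,u\rangle_{\ell^2}$ as $\varepsilon\to0$. So positivity passes from $L^2$ to $\ell^2$. ∎

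**Lemma 2.** *If $A\in\mathcal A$ has closed range, then the orthogonal projection $\Pi$ onto $\ker A$ lies in $\mathcal A$, and $A^\dagger A=I-\Pi$ for some $A^\dagger\in\mathcal A$.*

*Proof.* We use the Bochner–Phillips theorem [BP]: a pointwise invertible, absolutely convergent Fourier series on a compact abelian group, with values in a unital Banach algebra, has an absolutely convergent inverse.

Suppose $B\in\mathcal A$ is invertible on $\ell^2$. Apply the theorem to $\omega\mapsto\omega B\omega^{-1}$, where the characters $\omega$ of the discrete group $\mathbb R$ act by multiplication. The Fourier coefficients of the inverse function are the diagonals of $B^{-1}$. Hence $B^{-1}\in\mathcal A$.

Now $\Pi$ is the Riesz projection of $A^*A$ at $0$, so $\Pi\in\mathcal A$. Take $A^\dagger=(A^*A+\Pi)^{-1}A^*$. ∎

### 2.2. Two dual flags

Define
$$V_\lambda=\{\phi\in(W^+)^n:\operatorname{sp}(G\phi)\subset(-\infty,\lambda]\},$$
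$$F_\lambda=\{\hat\phi(0):\phi\in V_\lambda\},\qquad F_{<\lambda}=\bigcup_{\mu<\lambda}F_\mu.$$
Primes denote the same objects for $G'=(G^T)^{-1}$. Annihilators in $\mathbb C^n$ refer to the bilinear form $v'^Tv$. For $\phi\in V_\lambda$ and $\psi\in V'_\mu$,
$$\psi^T\phi=(G'\psi)^T(G\phi)\quad\text{has spectrum in }[0,\lambda+\mu]. \tag{4}$$
Thus $F_\lambda\perp F'_\mu$ when $\lambda+\mu<0$. Call $\lambda$ *regular* if
$$F'_{-\lambda}=(F_{<\lambda})^\perp\quad\text{and}\quad F_\lambda=(F'_{<-\lambda})^\perp .$$
Both inclusions "$\subset$" always hold.

**Proposition 3.** *If $A_\lambda$ has closed range, then $\lambda$ is regular.*

*Proof.* Replacing $G$ by $e_{-\lambda}G$, assume $\lambda=0$. Let
$$R=\{(\hat\phi(0),\widehat{G\phi}(0)):\phi\in V_0\}\subset\mathbb C^{2n},$$
and define $R'$ similarly.

*Step 1: $R'$ is the annihilator of $R$ for the form $v'^Tv-w'^Tw$.*

One inclusion follows by taking means in (4). Conversely, let $(v',w')$ annihilate $R$. The operator $A=1_{(0,\infty)}C1_{[0,\infty)}\in\mathcal A$ is a finite-rank perturbation of $A_0$, so it has closed range.

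The functional
$$\ell(u)=v'^Tu(0)-w'^T(C1_{[0,\infty)}u)(0)$$
vanishes on $\ker A\cap\ell^1$. Since $\Pi$ preserves $\ell^1$, we get $\ell\Pi=0$. Hence $\ell=(\ell A^\dagger)A$, and $\ell A^\dagger$ is represented by a summable sequence $h$. So, for $u$ supported in $[0,\infty)$,
$$w'^T(Cu)(0)+\sum_{t>0}h(t)^T(Cu)(t)=v'^Tu(0).$$

Put $\eta=w'+\sum_{t>0}h(t)e_{-t}$ and $\psi=G^T\eta$. Testing on sequences supported at one point gives $\hat\psi(-t)=0$ for $t>0$ and $\hat\psi(0)=v'$. Since $G'\psi=\eta$, we have $(v',w')\in R'$.

Now define
$$E_+=\{v:(v,0)\in R\},\qquad E_-=\{w:(0,w)\in R\}.$$
By Step 1, $E_+^\perp$ and $E_-^\perp$ are the first and second coordinate projections of $R'$. In particular $E_+^\perp=F'_0$. Clearly $F_{<0}\subset E_+$.

*Step 2: $E_+\subset F_{<0}$.*

Choose matrix functions $\Phi,\Theta$, acting on $E_+$ and $E_-$ respectively, with columns in $V_0$ and such that
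$$\hat\Phi(0)v=v,\quad\widehat{G\Phi}(0)=0,\qquad\hat\Theta(0)=0,\quad\widehat{G\Theta}(0)w=w.$$
By (4), $\psi^T\Phi=0$ and $\psi^T\Theta=0$ for all $\psi\in V'_0$.

Let $p_\pm$ be projections of $\mathbb C^n$ onto $E_\pm$. Let $\pi$ and $\pi_0$ truncate spectra to $[-\varepsilon,0]$ and $[-\varepsilon,0)$, respectively. Consider Wiener functions $a,b$ with values in $E_+,E_-$ and spectra in $[-\varepsilon,0]$, and the map
$$(a,b)\longmapsto(\pi p_+\phi,\ \pi p_-G\phi),\qquad \phi=\Phi a+\Theta b.$$
The zero-frequency coefficients of $\Phi,\Theta,G\Phi,G\Theta$ contribute the identity map. The only other contributions come from frequencies $0<|\gamma|\le\varepsilon$, and their total norm tends to $0$ with $\varepsilon$. So the map is invertible for small $\varepsilon$.

Given $v\in E_+$, we can therefore find such a $\phi$ with
$$\pi p_+\phi=v,\qquad\pi p_-G\phi=0.$$
It satisfies $\operatorname{sp}\phi\subset[-\varepsilon,\infty)$ and $\operatorname{sp}(G\phi)\subset(-\infty,0]$. Also $\psi^T\phi=0$ for all $\psi\in V_0'$.

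The rows of $I-p_\pm$ lie in $E_\pm^\perp$. Hence there are $n\times n$ matrices $\Psi_1,\Psi_2$ with columns in $V'_0$ such that
$$X=p_++\Psi_1^T\in(W^+)^{n\times n},\qquad Y=p_-+(G'\Psi_2)^T\in(W^-)^{n\times n}$$
both have mean $I$. They do not depend on $\varepsilon$. We have $X\phi=p_+\phi$ and $YG\phi=p_-G\phi$. Therefore
$$\pi_0X\pi_0\phi=\pi_0X\phi=0,\qquad\pi Y\pi G\phi=\pi YG\phi=0.$$

For small $\varepsilon$, the operators $\pi_0X\pi_0$ and $\pi Y\pi$ are close to the identity on the ranges of $\pi_0$ and $\pi$. Thus $\pi_0\phi=0$ and $\pi G\phi=0$. It follows that $\phi\in V_{-\varepsilon}$ and $\hat\phi(0)=\widehat{X\phi}(0)=v$.

This proves $F_0'=(F_{<0})^\perp$. Step 2 used only the conclusion of Step 1, which is symmetric in $G$ and $G'$. So the other equality holds too. ∎

**Proposition 4.** *If every real $\lambda$ is regular, then (c) holds, and $\lambda$ occurs $\dim F_\lambda-\dim F_{<\lambda}$ times among the partial indices.*

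*Proof.* If $\phi\in V_\lambda$, then $\phi=G^{-1}(G\phi)$ gives
$$\|\phi\|\le\Big(\sum_{\gamma\ge-\lambda}\|\widehat{G^{-1}}(\gamma)\|\Big)\|G\|\,\|\phi\|.$$
So $F_\lambda=0$ for $\lambda\ll0$, and likewise for $F'$. By regularity, $F_\lambda=\mathbb C^n$ for $\lambda\gg0$.

For fixed $\lambda$ and small $\varepsilon$, finite dimensionality gives $F'_{<-\lambda}=F'_{-\lambda-2\varepsilon}$. Hence $F_{\lambda+\varepsilon}\subset(F'_{<-\lambda})^\perp=F_\lambda$. So the increasing flag $F_\lambda$ is right-continuous. Consequently there are a basis $v_1,\dots,v_n$ and reals $\kappa_j$ with
$$F_\lambda=\operatorname{span}\{v_j:\kappa_j\le\lambda\}.$$
The dual basis satisfies $v_j'\in(F_{<\kappa_j})^\perp=F'_{-\kappa_j}$.

Choose $\phi_j\in V_{\kappa_j}$ and $\psi_j\in V'_{-\kappa_j}$ with means $v_j$ and $v'_j$. Deleting the coefficients outside $\Gamma$ commutes with multiplication by $G$ and $G'$. So we may take all their spectra in $\Gamma$.

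Let $\Phi,\Psi$ be the matrices with these columns, and let $\Lambda=\operatorname{diag}(e_{\kappa_j})$. Then $\Phi_-=G\Phi\Lambda^{-1}$ and $\Psi_-=G'\Psi\Lambda$ have entries in $W^-$, and
$$\det\Psi\det\Phi=\det\Psi_-\det\Phi_-\in W^+\cap W^-=\mathbb C.$$
Taking the mean on the left shows that this constant is $1$. Thus $\Phi\in GL_n(W^+\cap W_\Gamma)$ and $\Phi_-\in GL_n(W^-)$.

Each column of $\Phi_-$ has nonzero mean, so $\kappa_j\in\operatorname{sp}(G\phi_j)\subset\Gamma$. Therefore $G=\Phi_-\Lambda\Phi^{-1}$ is a factorization as in (c). ∎

Lemma 1 and Propositions 3 and 4 prove Theorem A. They also show that
$$G\text{ is factorable}\iff\text{every }A_\lambda\text{ has closed range}\iff\text{every }\lambda\text{ is regular}. \tag{5}$$

## 3. Difference systems over a rotation

An operator $A$ has closed range exactly when $\operatorname{dist}(u,\ker A)\le c\|Au\|$ for some $c$ and all $u$. This gives the following principle.

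$(*)$ *If $Y$ is a closed subspace and $\operatorname{dist}(u,Y)\le c\|Au\|$ for all $u$, then $\ker A\subset Y$, and $A$ has closed range if and only if $A|_Y$ does.*

**Lemma 5.** *If $\Delta_M$ has closed range, then $M$ is hyperbolic.*

*Proof.* The operator is a direct sum over the orbits of the rotation. On each orbit its kernel has dimension at most $k$.

Suppose it is not bounded below. Then for every $\varepsilon>0$ there is a finitely supported unit vector $y$, on one orbit, with $\|\Delta_My\|<\varepsilon$. Translate $y$ by positive elements of $\mathbb Z+\alpha\mathbb Z$ tending to $0$. By right-continuity, $\|\Delta_My\|$ is eventually unchanged. The translates stay on the same orbit and tend weakly to $0$, so their distance from the kernel tends to $1$. This contradicts closed range.

The same argument applies to $\Delta_M^*$. ∎

Let $P,Q$ be step functions whose values are rectangular matrices with $d$ columns. A *step system* is an operator
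$$(L^s\xi)(\theta)=P(\theta)\xi(\theta)+e^{-s}Q(\theta)\xi(\theta+\alpha),\qquad\xi\in\ell^2(\mathbb T)^d.$$

**Proposition 6.** *There is a step cocycle $M$, independent of $s$, such that $L^s$ has closed range if and only if $e^sM$ is hyperbolic. In that case finitely supported solutions are dense in $\ker L^s$. The breakpoints of $M$ lie on the orbits of those of $P$ and $Q$.*

*Proof.* We use a variable-coefficient version of the Wong sequences of a matrix pencil [Wo]. First take $s=0$ and write $L=L^0$.

Write $x\to_\theta y$ if $P(\theta)x+Q(\theta)y=0$. Put $D^0=\mathbb C^d$ and
$$D^{j+1}(\theta)=\{x:x\to_\theta y\text{ for some }y\in D^j(\theta+\alpha)\}.$$
Define $K^j$ by the same recursion, starting from $K^0=0$. These are subspace-valued step functions, and $K^j\subset K^{j+1}\subset D^{j+1}\subset D^j$.

*Stabilization.* Let $r_j=\dim D^j/K^j$. The space of pairs $x\to_\theta y$ with $y\in D^j(\theta+\alpha)$ maps onto $D^{j+1}(\theta)/K^{j+1}(\theta)$. Pairs with $y\in K^j(\theta+\alpha)$ map to zero. Hence
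$$r_{j+1}(\theta)\le\min\{r_j(\theta),\,r_j(\theta+\alpha)\}.$$
The minimum $k$ of $r_j(\theta)$ over all $j,\theta$ is attained on an arc, and every orbit enters that arc in bounded time. So $r_j\equiv k$ for all $j\ge j_0$, for some $j_0$. Both monotone sequences are then constant from $j_0$ on. Call their final values $D$ and $K$.

*The cocycle.* Using bases adapted to the flag $K^j(\theta)$, choose a step function of linear maps $S(\theta):D(\theta)\to D(\theta+\alpha)$ with
$$x\to_\theta S(\theta)x,\qquad S(\theta)K^{j+1}(\theta)\subset K^j(\theta+\alpha).$$
If $Sx\in K$, then $x\in K$. So $S$ induces injective, hence bijective, maps $M(\theta)$ between the $k$-dimensional spaces $D/K$. A step-function choice of bases makes $M$ a matrix cocycle.

We claim that
$$y\in D(\theta+\alpha),\quad Q(\theta)y=0\quad\Longrightarrow\quad y\in K(\theta+\alpha). \tag{6}$$
Indeed, surjectivity of $M$ gives $x\in D(\theta)$ with $Sx+y\in K$. Since $x\to_\theta Sx+y$, we get $x\in K$. Then $Sx\in K$, and so $y\in K$.

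*Closed range.* Let $\mathcal D,\mathcal K$ be the spaces of $\ell^2$ sections of $D,K$. We have
$$\operatorname{dist}(\xi(\theta),D(\theta))\le c\sum_{0\le j<j_0}|(L\xi)(\theta+j\alpha)|.$$
To see this, regard both sides as seminorms in $\xi(\theta),\dots,\xi(\theta+j_0\alpha)$. The left side vanishes whenever the right side does, and only finitely many pairs of seminorms occur. By $(*)$ we may restrict $L$ to $\mathcal D$.

On $\mathcal D$ we have $L=\mathcal Q(I-\mathcal S)$, where
$$(\mathcal S\xi)(\theta+\alpha)=S(\theta)\xi(\theta),\qquad(\mathcal Q\eta)(\theta)=Q(\theta)\eta(\theta+\alpha).$$
The operator $\mathcal Q$ has closed range on $\mathcal D$, because only finitely many matrices occur in it. Its kernel $\mathcal H$ lies in $\mathcal K$ by (6). Moreover $\mathcal S^{j_0}=0$ on $\mathcal K$, so
$$(I-\mathcal S)\mathcal D\supset\mathcal K\supset\mathcal H.$$
Hence $L\mathcal D$ is closed if and only if $(I-\mathcal S)\mathcal D$ is closed. This holds if and only if the operator induced by $I-\mathcal S$ on $\mathcal D/\mathcal K$ has closed range. Up to a shift, the induced operator is $\Delta_M$, and Lemma 5 applies.

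*The kernel.* If $L\xi=0$, the class of $\xi$ in $\mathcal D/\mathcal K$ lies in $\ker\Delta_M$. This class vanishes if $M$ is hyperbolic, and also if $\xi$ is finitely supported. In either case
$$\xi=\sum_{0\le j<j_0}\mathcal S^jh\quad\text{for some }h\in\mathcal H. \tag{7}$$
Conversely, every such sum is a solution. Truncating $h$ proves the density assertion.

Finally, replacing $Q$ by $e^{-s}Q$ preserves all $D^j,K^j$ and replaces $S$ by $e^sS$. ∎

Hyperbolicity of $e^sM$ depends only on $\operatorname{Re}s$, as one sees by conjugating with $e^{im\operatorname{Im}s}$ along each orbit. By a Neumann series, it holds whenever $|\operatorname{Re}s|$ is large.

**Lemma 7.** *The group $\mathbb Z+\alpha\mathbb Z$ is separated. So is $\mathbb Z+\alpha\mathbb Z+\sum_id_i\mathbb Z$ for almost every $d\in\mathbb R^r$.*

*Proof.* If $q$ is a continued-fraction denominator of $\alpha$, then $\operatorname{dist}(j\alpha,\mathbb Z)\ge1/(2q)$ for $0<|j|<q$. Taking $m=\lfloor q/5\rfloor$ proves the first assertion.

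For a nonzero integer linear form $l$, consider the $d\in[0,1]^r$ such that $\operatorname{dist}(l(d)+j\alpha,\mathbb Z)<c/m$ for some $|j|\le5m$. They form a set of measure at most $22c$.

Fix a finite set $B$ of formal integer combinations of $1,\alpha,d_1,\dots,d_r$. For each large $m=\lfloor q/5\rfloor$, separation with a small constant $c$ holds on a set of measure $1-O_B(c)$. It therefore holds for infinitely many $m$ on a set of measure $1-O_B(c)$. Let $c\to0$, and intersect over the countably many $B$. ∎

The next lemma is in the spirit of the uniformity theorem of Damanik and Lenz for $SL_2(\mathbb R)$ cocycles [DL]. We prove it directly in every dimension.

**Lemma 8.** *A step cocycle with a zero Lyapunov exponent is not hyperbolic. If its breakpoints lie in a separated group and it has no zero exponent, then it is hyperbolic.*

*Proof.* By Oseledets' theorem, a zero exponent gives a nonzero orbit $M_m(\theta)v$ of subexponential growth in both directions. Then $y(\theta+m\alpha)=e^{-\varepsilon|m|}M_m(\theta)v$ lies in $\ell^2$ and satisfies $\|\Delta_My\|\le(e^\varepsilon-1)\|y\|$. This proves the first assertion.

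For the second, choose $\chi>0$ smaller than the modulus of every exponent. Choose $C\ge\chi$ with $\|M^{\pm1}\|\le e^C$. Let $\mathcal E_m$ be the set of $\theta$ at which
$$|M_m(\theta)v|+|M_{-m}(\theta)v|\ge e^{\chi m}|v|$$
fails for some $v$. Splitting $v$ into its stable and unstable Oseledets components shows that the measure of $\mathcal E_m$ tends to $0$.

Apply separation to the breakpoints together with $0$, and take a large admissible $m$. The word $(M(\theta+i\alpha))_{|i|\le2m}$ is constant on each arc of a partition into arcs of length at least $c/m$.

Given any $\theta$, choose a subarc $J$ of its arc with length $c/m$. The arcs $J+j\alpha$, $0\le j\le\chi m/(2C)$, are disjoint and have total measure at least $c\chi/(2C)$. For large $m$ they cannot all lie in $\mathcal E_m$. So $\theta'+j\alpha\notin\mathcal E_m$ for some $\theta'\in J$ and some such $j$. Since $\theta$ and $\theta'$ have the same word,
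$$|M_{j+m}(\theta)v|+|M_{j-m}(\theta)v|\ge e^{\chi m}|M_j(\theta)v|\ge e^{\chi m/2}|v|.$$
Thus, for all $\theta$ and $v$,
$$e^{\chi m/2}|v|\le\sum_{|i|\le2m}|M_i(\theta)v|.$$

Apply this with $v=y(\theta)$. The difference $M_i(\theta)y(\theta)-y(\theta+i\alpha)$ has norm at most $C_m\sum_{|l|\le2m}|\Delta_My(\theta+l\alpha)|$. Taking $\ell^2$ norms gives
$$(e^{\chi m/2}-4m-1)\|y\|\le C_m'\|\Delta_My\|.$$
So $\Delta_M$ is bounded below, and Lemma 5 finishes the proof. ∎

## 4. Proof of Theorem B

**Step 1: $A_\lambda(G^s)$ reduces to a step system.** Regard $A_\lambda$ as an operator on $\ell^2[0,\infty)^n$. Since $G^{-1}$ is a polynomial, the identity $u=C^{-1}Cu$ gives
$$\|1_{[N,\infty)}u\|\le c\|A_\lambda u\|\qquad\text{for }N\ge\lambda+\max\operatorname{sp}G^{-1}.$$
By $(*)$ we may restrict $A_\lambda$ to the window $\ell^2[0,N)^n$. The same $N$ works for all $s$.

The factors $\Lambda_1,\Lambda_2$ only shift components. After these shifts, the operator is convolution with $G_0^s$, with each input and output component cut off to a bounded half-open interval.

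Collect the values on $\theta+\mathbb Z$ into a vector $U(\theta)$, for $\theta\in[0,1)$. Pad with dummy coordinates, on which the operator is the identity, to make the dimension constant. The operator becomes
$$U\longmapsto\sum_{|l|\le r}e^{-sl}b_l(\theta)U(\theta+l\alpha). \tag{8}$$
The $b_l$ are step functions, independent of $s$, with breakpoints in $\Gamma+\mathbb Z\lambda$.

Introduce unknowns $\xi_l$, $|l|\le r$, and the step system $L^s$ with components
$$\sum_lb_l(\theta)\xi_l(\theta),\qquad \xi_{l+1}(\theta)-e^{-s}\xi_l(\theta+\alpha)\quad(-r\le l<r).$$
Take $\xi_0$ and the last $2r$ expressions as new variables. This shows that $L^s$ is equivalent to the direct sum of (8) and an identity, by transformations that preserve finite support.

Proposition 6 now gives a cocycle $M^{(\lambda)}$ such that $A_\lambda(G^s)$ has closed range if and only if $e^sM^{(\lambda)}$ is hyperbolic. In that case finitely supported elements are dense in its kernel. The same applies to $G'$, which also has the form (3) and satisfies $(G')^s=(G^s)'$.

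**Step 2: only finitely many $\lambda$ matter.** Let $z(\lambda)$ be the dimension of the space of values $u(0)$ of finitely supported $u\in\ker A_\lambda(G^s)$. Changing $s$ multiplies the coordinates of such solutions by fixed nonzero weights. So $z(\lambda)$ is independent of $s$. Define $z'$ in the same way for $G'$, and put
$$\delta(\lambda)=n-z(\lambda)-z'(-\lambda).$$

A finitely supported element of $\ker A_\lambda$ is the coefficient sequence of an element of $V_\mu$ for some $\mu<\lambda$. So the flags of every $G^s$ satisfy
$$z(\lambda)\le\dim F_{<\lambda},\qquad z'(-\lambda)\le\dim F'_{<-\lambda}. \tag{9}$$
These two spaces annihilate each other, so $\delta\ge0$. If $\delta(\lambda)=0$, each is the full annihilator of the other. Then $\lambda$ is regular and $F_\lambda=F_{<\lambda}$, for every $s$.

If both $A_\lambda(G^s)$ and $A_{-\lambda}((G')^s)$ have closed range, density of finitely supported solutions gives equality in (9). Proposition 3 then yields
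$$\delta(\lambda)=\dim F_\lambda-\dim F_{<\lambda}. \tag{10}$$
For any finite set of $\lambda$, one sufficiently large $s$ makes all these ranges closed. Summing (10) gives $\sum_\lambda\delta(\lambda)\le n$. So the set $\mathcal I=\{\lambda:\delta(\lambda)>0\}$ is finite.

**Step 3: conclusion.** By Proposition 3 and (5), $G^s$ is factorable if and only if $A_\kappa(G^s)$ has closed range for every $\kappa\in\mathcal I$. Equivalently, $e^sM$ is hyperbolic, where
$$M=\bigoplus_{\kappa\in\mathcal I}M^{(\kappa)}.$$

If $G^s$ is factorable, so is $(G^s)'$. Then (10) holds for all $\lambda$, so each $\lambda$ is a partial index of multiplicity $\delta(\lambda)$.

This case occurs for large $s$. Hence $\sum\delta(\lambda)=n$, and Theorem A(c) gives $\mathcal I\subset\Gamma$. This proves (i). It also shows that the breakpoints of $M$ lie in $\Gamma$, so Lemma 8 gives (ii).

The construction is finite. The recursion in Proposition 6 is run until both sequences repeat. Formula (7) then computes $z(\lambda)$ and $z'(-\lambda)$ by linear algebra. To find $\mathcal I$, enumerate $\Gamma$ until the values of $\delta$ sum to $n$. ∎

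## 5. Proof of Theorem C

### Part (i)

The matrix (2) equals
$$\operatorname{diag}(e_{-\tau},e_a)\begin{pmatrix}1&0\\e_{-a}f&1\end{pmatrix}\operatorname{diag}(1,e_{\tau-a}),$$
so it has the form (3).

For $\beta\in\mathbb C$, the substitution $\hat G(\gamma)\mapsto e^{\beta\gamma}\hat G(\gamma)$ conjugates the window operators of §4 by the weight $e^{\beta t}$. This weight is bounded and invertible on bounded intervals. By (5), the substitution preserves factorability. It also preserves the dimensions of the flags, and hence the indices.

Choose $e^\beta=c_{-1}/c_1$. The outer coefficients then become equal to a number $c$ with $|c|=|c_{-1}|^{1-\alpha}|c_1|^\alpha$. After multiplication by constant diagonal matrices, we may assume
$$f=e_a\,(e^{-s}e_{-\alpha}+1+e^{-s}e_{1-\alpha}),\qquad|e^s|=\rho.$$
This is the family $G^s$ of the matrix whose three coefficients equal $1$.

The set of real $s$ for which $e^sM$ is not hyperbolic is closed and bounded. Theorem B and Lemma 7 now prove (i).

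### Part (ii)

**Reduction.** Let $a=0$. For $u_1,u_2$ supported in $[0,\infty)$ and $t\ge0$,
$$A_0(u_1,u_2)(t)=\big(u_1(t+\tau),\ (\hat f*u_1)(t)+u_2(t-\tau)\big).$$
Eliminate $u_2$ and $u_1|_{[\tau,\infty)}$. Then $A_0$ is equivalent to the direct sum of an identity and $I+e^{-s}J$, where
$$(Ju)(t)=u(t+\alpha)+u(t+\alpha-1)\quad\text{on }\ell^2[0,\tau),$$
with $u$ extended by zero.

For large $s$, the operator $A_0$ is therefore invertible on $\ell^2[0,\infty)^2$, and $G^s$ is factorable. The identity $A_0(G_-\Lambda G_+)=A_0(G_-)A_0(\Lambda)A_0(G_+)$ then forces $\Lambda=I$. Thus $\mathcal I=\{0\}$. For every $s$, it follows that $G^s$ is factorable exactly when $I+e^{-s}J$ has closed range, and the factorization is then canonical.

Put $k=\lfloor\tau\rfloor$. The fibre $(\theta+\mathbb Z)\cap[0,\tau)$ has $k$ points for $\theta\in Y=[\tau-k,1)$, and $k+1$ points otherwise. Number the points of each fibre in increasing order. Then
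$$(J\xi)(\theta)=N(\theta)\xi(\theta+\alpha).$$
The matrix $N(\theta)$ has ones on its main diagonal and on one adjacent diagonal, and zeros elsewhere. The adjacent diagonal is the lower one if $\theta<1-\alpha$, and the upper one otherwise.

Set $N_m(\theta)=N(\theta)\cdots N(\theta+(m-1)\alpha)$. A minor of a bidiagonal matrix is the product of the diagonal entries of the corresponding submatrix. By Cauchy–Binet, the minors of $N_m(\theta)$ count families of non-colliding walks, as in the Karlin–McGregor formula. In particular $Z_p(m)$ is the sum of the $p\times p$ minors of $N_m(0)$, all of which are nonnegative. Writing $\sigma_j$ for singular values, we get
$$Z_p(m)\asymp\sigma_1(N_m(0))\cdots\sigma_p(N_m(0)). \tag{11}$$

The leading $k\times k$ minor of $N_m$ is positive, and every orbit visits $Y$ in bounded time. So $N_m$ has rank exactly $k$ for large $m$. Pad $N$ with zeros and apply Proposition 6 to $I+e^{-s}J$. We get $K=0$, $D(\theta)=\operatorname{ran}N_m(\theta)$ for large $m$, and
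$$M(\theta)=-\big(N(\theta)|_{D(\theta+\alpha)}\big)^{-1}.$$
If $k=0$ we are done, so assume $k\ge1$.

**Total positivity.** At each step all walkers may keep their positions in the fibre numbering. Alternatively, any one of them may move to a free neighbouring position among the first $k$, downward or upward according to the type of the step. Both types occur with bounded gaps along every orbit.

So there is $m_1$ such that all minors of the $k\times k$ matrix $N_m(\theta)$ are positive whenever $m\ge m_1$ and $\theta,\theta+m\alpha\in Y$. Cut each orbit, at visits to $Y$, into blocks whose lengths are at least $m_1$ and uniformly bounded. The block matrices form a finite set of totally positive matrices.

We use two standard results.

* By Birkhoff's contraction theorem [Bi], $\sigma_2/\sigma_1$ decays uniformly exponentially for products from a finite set of entrywise positive matrices. Apply this to the $p$-th exterior powers. Then $\sigma_{p+1}/\sigma_p$ decays uniformly exponentially for products of blocks, for each $p<k$.
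* By Bochi and Gourmelon [BG, Theorem A], for a continuous invertible cocycle over a compact base, such decay gives a continuous invariant dominated splitting of index $p$.

Apply the second result to the full shift on the blocks, for every $p<k$. Transport the resulting lines to intermediate times by the isomorphisms $N|_D$. Along every orbit we obtain an invariant splitting into lines,
$$D=E_1\oplus\dots\oplus E_k,$$
with uniformly bounded projections and with $E_p$ dominating $E_{p+1}$. Hence $\|N_m(\theta)|_{E_p}\|$ is uniformly comparable to $\sigma_p(N_m(\theta)|_D)$. It is also comparable to $\sigma_p(N_m(\theta))$, because a bounded number of factors maps the whole fibre onto $D$.

**Uniform growth.** Norms on invariant lines are multiplicative. So the step functions $g_m=\log\sigma_p(N_m)$ satisfy
$$|g_{m+l}(\theta)-g_m(\theta)-g_l(\theta+m\alpha)|\le C.$$
Uniform equidistribution of the rotation by $l\alpha$ gives, for each fixed $l$,
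$$\limsup_{m\to\infty}\ \sup_\theta\Big|\frac{g_m(\theta)}m-\frac1l\int g_l\Big|\le\frac Cl.$$
Thus $g_m/m$ converges uniformly to a constant $\log\rho_p$. Domination gives $\rho_1>\dots>\rho_k>0$, and (11) gives the formula in the theorem.

On $E_p$ the cocycle $e^sM$ has uniform growth rate $\rho/\rho_p$. If none of these rates is $1$, then $\Delta_{e^sM}$ is inverted on each $E_p$ by a forward or backward geometric series. If one of them is $1$, the cocycle is not hyperbolic, by Lemma 8. This proves (ii). ∎

**Example.** Let $a=0$ and $1\le\tau\le1+\min(\alpha,1-\alpha)$. Two-point fibres occur with frequency $\tau-1$ and are never consecutive. Each doubles the number of walks. So (2) is factorable if and only if $|c_0|\ne2^{\tau-1}|c_{-1}|^{1-\alpha}|c_1|^\alpha$.

## 6. Proof of Theorem D

Approximate $G$ by an invertible polynomial matrix. Its spectrum lies in a free subgroup of $\Gamma$ of rank two. After a dilation we may assume $\Gamma=\mathbb Z+\alpha\mathbb Z$, so that $W_\Gamma$ is the Wiener algebra of $\mathbb T^2$.

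Factor the scalar function $\det G=g_-e_\gamma g_+$, and write
$$G=\operatorname{diag}(g_-e_\gamma,I_{n-1})\,G_1\operatorname{diag}(g_+,I_{n-1}),\qquad G_1\in SL_n(W_\Gamma).$$

Since $\pi_1$ and $\pi_2$ of $SL_n(\mathbb C)$ vanish, $G_1$ is null-homotopic on $\mathbb T^2$. Wiener matrices that are homotopic in $GL_n(C(\mathbb T^2))$ are homotopic in $GL_n(W_\Gamma)$, by Arens' theorem (see [BRS, §3]). Dividing the first column of such a path by its determinant joins $G_1$ to $I$ in $SL_n(W_\Gamma)$.

By Gaussian elimination, the subgroup generated by elementary matrices contains a neighbourhood of $I$ in $SL_n(W_\Gamma)$. So it contains the identity component, and $G_1$ is a finite product of elementary matrices. Approximating their off-diagonal entries by polynomials gives a polynomial matrix $G_2$, arbitrarily close to $G_1$, with $\det G_2=1$.

Theorem B(ii) applies to $H=\operatorname{diag}(e_\gamma,I_{n-1})G_2$. Thus $H^s$ is factorable for all but finitely many real $s$, and $H^s\to H$ as $s\to0$. The factorable matrices
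$$\operatorname{diag}(g_-,I_{n-1})\,H^s\operatorname{diag}(g_+,I_{n-1})$$
therefore come arbitrarily close to $G$. ∎
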